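\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm,enumitem}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{defintro}{Definition}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt,topsep=3pt}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
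\newcommand{\one}{\mathbbm 1}
\newcommand{\pp}{\,\Box\,}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ac}{^{\mathsf a}}
\newcommand{\sat}{^{\mathsf s}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tcof}{tcof}

\begin{document}

\title{Tidy maps, their join powers and completion towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal showed that a tidy map in a confined symmetric monoidal $\infty$-category generates a left exact monoidal localization, and asked whether the join powers of a tidy map are tidy.
We show that tidiness amounts to the existence of one diagonal filler, a condition that we call finite order.
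With this condition their localization theorem holds without compactness hypotheses, and it has a converse.
We then answer their question.
The join powers of a map of order one are again of order one, and every tidy map has a tensor power of order one, but there is a tidy map of order two none of whose higher join powers is tidy.
In a monoidal topos, the join powers of a map of order one generate the monoidal closure of the completion tower.
This recovers the Goodwillie and Weiss towers with no connectivity estimates.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this paper is to extend the theory of tidy maps of Anel, Biedermann, Finster and Joyal~\cite{ABFJ:tidy}, and to settle the problem about join powers raised in \cite[\S1.1]{ABFJ:tidy}.
That work obtains the towers of Goodwillie~\cite{Goo03} and Weiss~\cite{Wei95,Wei98} in two steps:
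\begin{itemize}[itemsep=0pt,topsep=3pt]
\item a general theorem, by which a tidy map generates a left exact monoidal localization, and
\item connectivity estimates, specific to each calculus, which show that the join powers of a certain map are tidy and, for the Weiss tower, that they generate a completion tower.
\end{itemize}
We remove the compactness hypotheses from the first step and prove a converse to it.
We replace the second step by a general theorem, and show by examples that its hypotheses are needed.
Throughout, ``category'' means $\infty$-category and ``topos'' means $\infty$-topos.

\subsection{Monoidal point of view}

Let $\V$ be a presentably symmetric monoidal category, with unit $\one$ and internal hom $[-,-]$.
It is called \emph{confined} if it is $\omega$-presentable and its compact objects contain $\one$ and are closed under $\otimes$.
A map $z:Z\to\one$ gives a functor $T=[Z,-]$ and a transformation $t=[z,-]:\Id\to T$, which can be iterated along any ordinal.
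When $\V$ is confined, the map $z$ is called \emph{tidy} if $Z$ is compact and the functor $T^\omega=\colim_nT^n$ inverts $z$.
Theorem~A of \cite{ABFJ:tidy} states that $T^\omega$ is then a left exact, symmetric monoidal and confined localization.
Our starting point is the following condition, which involves no colimit.

\begin{defintro}
The map $z:Z\to\one$ has \emph{finite order} if, for some $k\geq1$, the square
\[
\begin{tikzcd}[column sep=large]
Z^{\otimes k}\otimes Z\ar[r,"z^{\otimes k}\otimes Z"]\ar[d,"Z^{\otimes k}\otimes z"']&Z\ar[d,"z"]\\
Z^{\otimes k}\ar[r,"z^{\otimes k}"']\ar[ur,dashed]&\one
\end{tikzcd}
\]
has a diagonal filler. The least such $k$ is the \emph{order} of $z$.
\end{defintro}

The next statement combines Theorems~\ref{thm:loc} and~\ref{thm:criterion}.

\begin{thmintro}\label{A}
Let $z:Z\to\one$ be a map in a presentably symmetric monoidal category $\V$.
\begin{enumerate}
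\item If $\V$ is confined and $Z$ is compact, then $z$ is tidy if and only if it has finite order.
\item If $z$ has finite order and $\kappa$ is a large enough regular cardinal, then $T^\kappa$ is the symmetric monoidal localization generated by $z$.
\item This localization is left exact whenever filtered colimits are left exact in $\V$.
\end{enumerate}
\end{thmintro}

Parts (ii) and (iii) apply to every $Z$ when the underlying category of $\V$ is a topos, is stable, or is $\omega$-presentable.
Allowing non-compact $Z$ also makes a converse possible.
Every map $f$ has an \emph{annihilator} $\ann(f)$, which is a map of order one.
As in \cite[\S3.4]{ABFJ:tidy}, a localization is called \emph{$\V$-left exact} if it preserves finite limits and cotensors by compact objects.
The following is Theorem~\ref{thm:converse}.

\begin{thmintro}\label{B}
Let $S$ be a set of maps between compact objects of a confined category $\V$.
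The maps $\ann(f)$, $f\in S$, generate the smallest $\V$-left exact monoidal localization that inverts $S$.
In particular, the monoidal localization generated by $S$ is $\V$-left exact if and only if it can be generated by maps of order one.
\end{thmintro}

We turn to the fiberwise join powers $z^{\star n}$.
The problem of \cite{ABFJ:tidy} is to decide whether they are tidy when $z$ is, and to find conditions under which they are.
The answer depends on the order (Theorem~\ref{thm:join}, Lemma~\ref{lem:power} and Theorem~\ref{thm:counter}).

\begin{thmintro}\label{C}
\leavevmode
\begin{enumerate}
\item A fiberwise join of maps of order one has order one.
\item If $z$ has order $k$, then $z^{\otimes k+1}$ has order one and generates the same localization as $z$.
\item There is a confined symmetric monoidal presheaf topos with a tidy map $z$ of order two such that, for every $n\geq2$, the map $z^{\star n}$ has compact domain and is not tidy.
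\end{enumerate}
\end{thmintro}

Table~\ref{table} displays the basic examples.
There $\Sp$ is the category of spaces, $\Fin$ that of finite spaces, $\mathcal J$ that of finite-dimensional Euclidean spaces and isometric embeddings, and $\K$ is the stable module category of the group $C_3$ over $\mathbb F_3$.

\begin{table}[ht]
\centering
\caption{Three tidy maps}\label{table}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{}&Goodwillie&Weiss&Section~\ref{sec:counter}\\
\hline
$\V$&$\Fun(\Fin,\Sp)$&$\Fun(\mathcal J,\Sp)$&$\Fun(\K^{\op},\Sp)$\\
\hline
$z$&$\Id\to1$&$\Sph\to1$&a generator of $\hat H^1(C_3;\mathbb F_3)$\\
\hline
Order&$1$&$1$&$2$\\
\hline
Reason&$1\star1=1$&the axes of $\mathbb R^2$ differ by a rotation&$z^{\otimes2}=0$\\
\hline
Higher join powers&tidy&tidy&not tidy\\
\hline
\end{tabular}
\end{table}

\subsection{Topos point of view}

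Suppose that the underlying category of $\V$ is a topos.
If $z$ has finite order, the class $W(z)$ of maps inverted by its localization is a congruence.
Its powers for the product of congruences of \cite{ABFJ:product} form its \emph{completion tower}.
Theorem~B of \cite{ABFJ:tidy} identifies this tower with the Weiss tower when $z$ is the map $\Sph\to1$.
We prove the general statement in Theorem~\ref{thm:product} and Corollary~\ref{cor:tower}.
By Theorem~\ref{C}(ii), it applies to the localization generated by any tidy map.

\begin{thmintro}\label{D}
Let $z$ be a map of order one in a presentably symmetric monoidal topos $\V$.
Then $W(z^{\star n+1})$ is the smallest congruence that contains $W(z)^{n+1}$ and is closed under tensoring with objects.
It equals $W(z)^{n+1}$ if the functors $D\otimes-:\V/\one\to\V/D$ preserve the finite powers of $z$, for $D$ in a set of generators.
\end{thmintro}

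The last hypothesis holds in both calculi, and Example~\ref{ex:nonmonoidal} shows that the equality can fail without it.
The tower satisfies a Blakers--Massey theorem in all cases.

Two questions are left open.
We do not know whether a join power that fails to be tidy can still be guaranteed to generate a left exact localization.
We also do not know when the generators in Theorem~\ref{B} can be chosen with compact domains.

\paragraph{Related work.}
The use of diagonal fillers to construct reflectors is due to Weiss~\cite{Wei98} and is developed in \cite[\S4]{ABFJ:tidy}.
Transfinite iterations of pointed endofunctors go back to Kelly~\cite{Kel80}; see \cite{AS20} for their use in left exact localizations of $\infty$-categories.
In a stable category, the maps of finite order are the maps to $\one$ that are $\otimes$-nilpotent on their cone in the sense of Balmer~\cite{Bal18}, and our annihilators are unstable versions of the maps $\xi_x$ in \cite[\S2]{Bal18}.
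The proof of Lemma~\ref{lem:join} is modelled on Rezk's proof~\cite{Rez13} of Goodwillie's factorization lemma \cite[Lemma~1.9]{Goo03}.

\section{Categorical tools}

From now on $\V$ is a presentably symmetric monoidal category, and $\D$ is a set of objects generating $\V$ under colimits.

\subsection{Monoidal localizations}

Let $\Sigma$ be a set of maps of $\V$.
An object $X$ is \emph{$\Sigma$-local} if $[f,X]$ is invertible for all $f\in\Sigma$.
This is locality in the usual sense for the maps $f\otimes D$ with $f\in\Sigma$ and $D\in\D$.
By \cite[Proposition~5.5.4.15]{HTT}, the local objects admit a reflector $L_\Sigma$, and the class $W(\Sigma)$ of maps that it inverts is the strongly saturated class generated by the maps $f\otimes D$.

Local objects are closed under the functors $[A,-]$.
So a map $g$ lies in $W(\Sigma)$ if and only if $[g,X]$ is invertible for every local $X$.
It follows that $W(\Sigma)$ is closed under tensoring with objects, and that the localization is symmetric monoidal \cite[Proposition~2.2.1.9]{HA}.
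We call $L_\Sigma$ the \emph{monoidal localization generated by $\Sigma$}.
Localizations are ordered by inclusion of the classes $W(\Sigma)$.

If $\V$ is confined, then filtered colimits are left exact, and $[K,-]$ preserves filtered colimits for every compact $K$ \cite[\S2.2, \S3.4]{ABFJ:tidy}.
In this case $L_\Sigma$ is \emph{$\V$-left exact} if it preserves finite limits and the canonical map $L_\Sigma[K,X]\to[K,L_\Sigma X]$ is invertible for all $X$ and all compact $K$.
The second condition says that $[K,X]\to[K,L_\Sigma X]$ lies in $W(\Sigma)$.

\subsection{Null squares}

We view a commutative square as a morphism $h\to g$ in the arrow category $\V^\to$.

\begin{definition}
A morphism $h\to g$ of $\V^\to$ is \emph{null} if it factors through an object of $\V^\to$ that is an invertible arrow.
\end{definition}

If $A$ is the domain of $g$, then $\id_A\to g$ is the universal morphism from an invertible arrow to $g$.
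Moreover, a morphism $h\to\id_A$ is the same as a map from the codomain of $h$ to $A$.
So a square is null if and only if it has a diagonal filler.

\begin{lemma}\label{lem:null}
\leavevmode
\begin{enumerate}
\item A composite with a null factor is null. A functor between arrow categories, of either variance, that preserves invertible arrows preserves null morphisms.
\item If $h\to g$ is both null and an isomorphism, then $g$ is an invertible arrow.
\item If $g'\to g$ is a cartesian square and $h\to g'\to g$ is null, then $h\to g'$ is null.
\item The colimit of a sequence $g_0\to g_1\to\cdots$ of null morphisms is an invertible arrow.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), $g$ is a retract of an invertible arrow.
In (iii), the morphism $h\to g'$ factors through $\id_A\times_gg'$, where $A$ is the domain of $g$, and this arrow is invertible because the square is cartesian.
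For (iv), choose factorizations $g_j\to e_j\to g_{j+1}$ with $e_j$ invertible.
By cofinality $\colim g_j=\colim e_j$.
\end{proof}

For $g:A'\to B'$ and $f:A\to B$ we use the pullback hom
\[
\langle g,f\rangle:[B',A]\to[A',A]\times_{[A',B]}[B',B].
\]
A map from an object $Z$ to its codomain is a square $Z\otimes g\to f$, and a lift of this map along $\langle g,f\rangle$ is a diagonal filler of that square.
The arrow $\langle g,f\rangle$ is invertible if $f$ is, and $[Z,\langle g,f\rangle]\cong\langle g,[Z,f]\rangle$ naturally in $Z$ and $f$.

\section{Maps of finite order and their localizations}

\subsection{The order of a map}

\begin{definition}
A map $z:Z\to\one$ \emph{kills} a map $f$ if the square $Z\otimes f\to f$ induced by $z$ is null.
The \emph{order} of $z$ is the least $k\geq1$ such that $z^{\otimes k}$ kills $z$, or $\infty$ if there is no such $k$.
\end{definition}

The adjoint functors $Z\otimes-$ and $[Z,-]$ both preserve invertible arrows.
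Hence $z$ kills $f$ if and only if the transposed square $f\to[Z,f]$ is null.
The definition makes sense in any symmetric monoidal category, and so do the first two parts of the next lemma.

\begin{lemma}\label{lem:kill}
Suppose that $z$ kills $f$.
\begin{enumerate}
\item Every map $Z'\to\one$ that factors through $z$ kills $f$.
\item For every symmetric monoidal functor $\Phi$, the map $\Phi(z)$ kills $\Phi(f)$. In particular, $\Phi$ preserves maps of finite order.
\item For all objects $X$ and maps $g$, the map $z$ kills $f\otimes X$, $[f,X]$, $[X,f]$ and $\langle g,f\rangle$. It also kills every base change of $f$.
\item The map $f$ lies in $W(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:null}(i).

For (iii), apply $-\otimes X$ and $[-,X]$ to the null square $Z\otimes f\to f$.
This gives the squares $Z\otimes(f\otimes X)\to f\otimes X$ and $[f,X]\to[Z,[f,X]]$ induced by $z$, which are therefore null.
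Similarly, apply $[X,-]$ and $\langle g,-\rangle$ to $f\to[Z,f]$.
If $f'\to f$ is cartesian, the composite $Z\otimes f'\to f'\to f$ factors through $Z\otimes f\to f$, so Lemma~\ref{lem:null}(iii) applies.

For (iv), let $X$ be $z$-local.
The null square $[f,X]\to[Z\otimes f,X]\cong[f,[Z,X]]$ is then an isomorphism.
So $[f,X]$ is invertible by Lemma~\ref{lem:null}(ii).
\end{proof}

The slice $\V/\one$ is symmetric monoidal and its unit is terminal.
Each injection $a:\{1,\dots,r\}\to\{1,\dots,N\}$ therefore gives a projection $\pr_a:Z^{\otimes N}\to Z^{\otimes r}$ over $\one$.
In these terms, $z^{\otimes k}$ kills $z$ exactly when there is a map $s:Z^{\otimes k}\to Z$ such that
\begin{equation}\label{eq:s}
\pr_{k+1}=s\circ\pr_{1,\dots,k}:Z^{\otimes k+1}\to Z
\end{equation}
in the homotopy category of $\V/\one$.

\begin{lemma}\label{lem:power}
\leavevmode
\begin{enumerate}
\item If the two projections $Z\otimes Z\to Z$ are homotopic over $\one$, then $z$ has order one.
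\item If $z$ has order $k$ and $m>k$, then $z^{\otimes m}$ has order one and $W(z^{\otimes m})=W(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $s=\id$ in \eqref{eq:s}.

For (ii) we work in the homotopy category of $\V/\one$.
Any two projections $\pr_i,\pr_j:Z^{\otimes m+1}\to Z$ are equal.
Indeed, since $m+1\geq k+2$, there is a $k$-tuple $a$ of distinct indices avoiding $i$ and $j$, and both projections equal $s\circ\pr_a$ by \eqref{eq:s}.
Tensoring with the identity of $Z^{\otimes m-1}$ and permuting factors, we find that two projections $Z^{\otimes2m}\to Z^{\otimes m}$ are equal if their tuples of indices differ in a single place.
We can pass from $(1,\dots,m)$ to $(m+1,\dots,2m)$ by changing one index at a time.
So (i) applies to $z^{\otimes m}$.

Finally, $z^{\otimes m}$ is a composite of maps $z\otimes X$, so it lies in $W(z)$.
Conversely, $z^{\otimes m}$ kills $z$, so $z\in W(z^{\otimes m})$ by Lemma~\ref{lem:kill}(iv).
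\end{proof}

\subsection{Iterating the cotensor}

\begin{construction}\label{cons:P}
Given $z:Z\to\one$, put $T=[Z,-]$ and $t=[z,-]:\Id\to T$.
Since $T$ is a right adjoint, it preserves $\kappa$-filtered colimits for some infinite regular cardinal $\kappa$.
Define a chain of endofunctors $(T^\alpha)_{\alpha\leq\kappa}$ by $T^0=\Id$ and $T^{\alpha+1}=TT^\alpha$, with transition map $tT^\alpha$, taking colimits at limit ordinals.
Put $P=T^\kappa$.
\end{construction}

Write $S\sat$ for the saturated class generated by a set of maps $S$.
The pair $(S\sat,S^\perp)$ is a factorization system \cite[Proposition~5.5.5.7]{HTT}.

\begin{theorem}\label{thm:loc}
Let $z:Z\to\one$ be a map of finite order.
\begin{enumerate}
\item The transformation $\Id\to P$ is the reflection onto the $z$-local objects. Thus $P$ is the symmetric monoidal localization $L_z$.
\item If filtered colimits are left exact in $\V$, then $P$ is left exact and $W(z)=\{z\otimes D\mid D\in\D\}\sat$.
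\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $k$ be the order of $z$.
Fix an object $X$, and put $X_\alpha=T^\alpha X$ and $g_\alpha=[z,X_\alpha]:X_\alpha\to TX_\alpha$.
By Lemma~\ref{lem:kill}(iii), $z^{\otimes k}$ kills $g_\alpha$, so $g_\alpha\in W(z^{\otimes k})\subset W(z)$.
The map $X\to PX$ is the transfinite composite of the $g_\alpha$, hence it lies in $W(z)$.

It remains to see that $PX$ is local.
Applying $[z,-]$ to the chain $(X_\alpha)$ makes $(g_\alpha)$ a chain in $\V^\to$.
The map $X_\alpha\to X_{\alpha+k}$ is $[z^{\otimes k},X_\alpha]$.
So the square $g_\alpha\to g_{\alpha+k}$ is
\[
[z,X_\alpha]\longrightarrow[z,[Z^{\otimes k},X_\alpha]]\cong[Z^{\otimes k}\otimes z,X_\alpha].
\]
This is the image under $[-,X_\alpha]$ of the null square $Z^{\otimes k}\otimes z\to z$, so it is null.

We claim that $\colim_{\alpha<\lambda}g_\alpha$ is invertible for every limit ordinal $\lambda\leq\kappa$.
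If $\lambda=\beta+\omega$, apply Lemma~\ref{lem:null}(iv) to the cofinal sequence $(g_{\beta+jk})_{j\geq0}$.
Otherwise $\lambda$ is the supremum of the smaller limit ordinals $\mu$.
Then the colimit is $\colim_\mu\colim_{\alpha<\mu}g_\alpha$, which is invertible by induction.
For $\lambda=\kappa$ the colimit is $[z,PX]$, because $T$ preserves $\kappa$-filtered colimits.
Thus $PX$ is local.

(ii) The functor $T$ preserves limits, so by induction every $T^\alpha$ is left exact.
For the last assertion we argue as in \cite[\S4.3]{ABFJ:tidy}.
Put $S=\{z\otimes D\mid D\in\D\}$, so that $S\sat\subset W(z)$.
Factor a map $f\in W(z)$ as $f=r\ell$ with $\ell\in S\sat$ and $r\in S^\perp$.
Then $r\in W(z)$, and $r\in S^\perp$ says that the square $r\to Tr$ is cartesian.

By induction, each square $r\to T^\alpha r$ is cartesian.
At a successor, naturality of $t$ identifies $r\to T^{\alpha+1}r$ with the composite of the cartesian squares $r\to Tr$ and $T(r\to T^\alpha r)$.
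At a limit ordinal we use left exactness of filtered colimits.
So $r$ is a base change of the invertible map $Pr$, and $f\in S\sat$.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $\Sigma$ be a set of maps of finite order.
If filtered colimits are left exact in $\V$, then $L_\Sigma$ is left exact.
If $\V$ is confined, then $L_\Sigma$ is $\V$-left exact.
\end{corollary}

\begin{proof}
We may assume that $\Sigma$ is not empty.
Choose a regular cardinal $\kappa>|\Sigma|$ that is suitable for all members of $\Sigma$ in Construction~\ref{cons:P}.
Choose a sequence $(z_\beta)_{\beta<\kappa}$ in which each member occurs cofinally often.
Put $F_0=\Id$ and $F_{\beta+1}=L_{z_\beta}F_\beta$, and take colimits at limit ordinals.

For each $z\in\Sigma$, the object $F_\kappa X$ is a $\kappa$-filtered colimit of $z$-local objects, so it is $z$-local.
The map $X\to F_\kappa X$ lies in $W(\Sigma)$.
Hence $L_\Sigma=F_\kappa$, and this functor is left exact by Theorem~\ref{thm:loc}(ii) and induction.

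Now let $\V$ be confined and $K$ compact.
The map $X\to L_\Sigma X$ is a transfinite composite of maps $[z,Y]$ with $z\in\Sigma$.
So $[K,X]\to[K,L_\Sigma X]$ is a transfinite composite of maps $[K,[z,Y]]$.
Each of these is killed by a tensor power of $z$, and so lies in $W(\Sigma)$, by Lemma~\ref{lem:kill}(iii) and~(iv).
\end{proof}

\subsection{A finite criterion for tidiness}

\begin{theorem}\label{thm:criterion}
Let $\V$ be confined and $Z$ compact.
A map $z:Z\to\one$ is tidy if and only if it has finite order.
\end{theorem}

\begin{proof}
Here we can take $\kappa=\omega$, so tidiness means that $Pz$ is invertible.
If $z$ has finite order, this holds by Theorem~\ref{thm:loc}(i).

Conversely, suppose that $Pz$ is invertible.
Then the square $z\to Pz$ lifts along $\id_{PZ}\to Pz$, which is the colimit of the morphisms $\id_{T^kZ}\to T^kz$.
Since $Z$ and $\one$ are compact, $z$ is a compact object of $\V^\to$.
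So for some $k\geq1$ the square $z\to T^kz=[Z^{\otimes k},z]$ lifts along $\id_{T^kZ}\to T^kz$.
This says that $z^{\otimes k}$ kills $z$.
\end{proof}

Together with Lemma~\ref{lem:kill}(ii), this gives another proof that confined symmetric monoidal functors preserve tidy maps \cite[\S8.3]{ABFJ:tidy}.

\subsection{Annihilators}

\begin{definition}
The \emph{annihilator} $\ann(f)$ of a map $f:A\to B$ is the base change of $\langle f,f\rangle$ along the map $\one\to[A,A]\times_{[A,B]}[B,B]$ that classifies the identity square of $f$.
\end{definition}

\begin{proposition}\label{prop:ann}
A map $z:Z\to\one$ kills $f$ if and only if it factors through $\ann(f)$.
The map $\ann(f)$ has order one.
\end{proposition}

\begin{proof}
The composite $Z\to\one\to[A,A]\times_{[A,B]}[B,B]$ classifies the square $Z\otimes f\to f$ induced by $z$.
Its lifts along $\langle f,f\rangle$ are the fillers of this square, which proves the first claim.
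In particular $\ann(f)$ kills $f$.
By Lemma~\ref{lem:kill}(iii) it kills $\langle f,f\rangle$, and then also its base change $\ann(f)$.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\V$ be confined and let $S$ be a set of maps between compact objects.
Put $\Sigma=\{\ann(f)\mid f\in S\}$.
Then $L_\Sigma$ is the smallest $\V$-left exact monoidal localization that inverts $S$.
Consequently, the following are equivalent:
\begin{enumerate}
\item $L_S$ is $\V$-left exact;
\item $W(S)=W(\Sigma)$;
\item $L_S$ is generated by a set of maps of order one.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ann} and Corollary~\ref{cor:sets}, $L_\Sigma$ is $\V$-left exact.
It inverts $S$ by Lemma~\ref{lem:kill}(iv).

Let $L$ be a $\V$-left exact monoidal localization that inverts a map $f:A\to B$ of $S$.
Since $A$ and $B$ are compact, $L$ inverts $[A,f]$ and $[B,f]$.
The map $[B,f]$ is the composite of $\langle f,f\rangle$ with a base change of $[A,f]$.
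As $L$ is left exact, it inverts $\langle f,f\rangle$, and hence $\ann(f)$.

This proves the first claim and the implication (i)$\Rightarrow$(ii).
Proposition~\ref{prop:ann} gives (ii)$\Rightarrow$(iii), and Corollary~\ref{cor:sets} gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{remark}
The compactness assumption on $S$ cannot be dropped.
In spectra, let $I\neq0$ be the Brown--Comenetz dual of the sphere, which satisfies $I\otimes I=0$ \cite[\S7]{HP99}.
The monoidal localization generated by $0\to I$ is $\V$-left exact, since it is exact and compact spectra are dualizable.
Let $z$ be a map of order one that it inverts, with cofiber $C$.
Then $C$ lies in the localizing subcategory generated by $I$, so $C\otimes C=0$.
But $z\otimes C$ is null, so $C$ is a retract of $C\otimes C$.
Thus $z$ is invertible.
\end{remark}

\section{Fiberwise joins}

Put $\ul n=\{1,\dots,n\}$.
Given maps $f_i:A_i\to B$ for $i\in\ul n$, and a subset $I\subset\ul n$, write $A_I$ for the product in $\V/B$ of the $A_i$ with $i\in I$.
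The \emph{fiberwise join} of the $f_i$ is the map
\[
f_1\star\dots\star f_n:\colim_{\emptyset\neq I\subset\ul n}A_I\longrightarrow B.
\]
When colimits are universal, it agrees with the iterated binary join.
Universality is not needed in this section.

\subsection{The join lemma}

\begin{lemma}\label{lem:join}
If $z_i:Z_i\to\one$ kills $f_i:A_i\to B$ for each $i\in\ul n$, then $z_1\star\dots\star z_n$ kills $f_1\star\dots\star f_n$.
\end{lemma}

\begin{proof}
The tensor product gives a functor $\V/\one\times\V/B\to\V/B$ that preserves colimits in each variable.
We work in $\V/B$, where $B$ is terminal.
A map $Z\to\one$ kills a map $A\to B$ exactly when the canonical map
\begin{equation}\label{eq:retraction}
A\longrightarrow(Z\otimes B)\sqcup_{Z\otimes A}A
\end{equation}
has a retraction in $\V/B$.

Let $Q$ be the poset of pairs $(I,J)$ of subsets of $\ul n$, ordered by reverse inclusion.
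Define functors $F,G:Q\to\V/B$ by
\[
F(I,J)=Z_I\otimes A_J,\qquad G(I,J)=A_{I\cup J}.
\]
They agree on the face $I=\emptyset$.
We first construct a transformation $\theta:F\to G$ that is the identity on this face.

If $n=1$, both functors take the terminal value at $(\emptyset,\emptyset)$.
So a transformation $F\to G$ is a map from the span $Z_1\otimes B\leftarrow Z_1\otimes A_1\to A_1$ to the constant span at $A_1$.
A retraction of \eqref{eq:retraction} is exactly such a map that is the identity on the face $I=\emptyset$.
Write $\theta^i$ for the transformation obtained in this way from $z_i$ and $f_i$.

For general $n$, we have $G(I,J)=\prod_iG(I\cap\{i\},J\cap\{i\})$ naturally in $(I,J)$.
Let the $i$-th component of $\theta$ be the natural map
\[
F(I,J)\longrightarrow F(I\cap\{i\},J\cap\{i\})\xrightarrow{\ \theta^i\ }G(I\cap\{i\},J\cap\{i\}).
\]
On the face $I=\emptyset$ these components are the projections of $A_J$, so $\theta$ is the identity there.

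Now put $U=\colim_{I\neq\emptyset}Z_I$ and $E=\colim_{J\neq\emptyset}A_J$.
The poset $Q'=Q\setminus\{(\emptyset,\emptyset)\}$ is the union of the sieves $\{I\neq\emptyset\}$ and $\{J\neq\emptyset\}$.
The colimits of $F$ over these sieves are $U\otimes B$ and $E$, and its colimit over their intersection is $U\otimes E$.
We obtain a map
\[
(U\otimes B)\sqcup_{U\otimes E}E=\colim_{Q'}F\xrightarrow{\ \theta\ }\colim_{Q'}G\longrightarrow E,
\]
where the last arrow is induced by $(I,J)\mapsto I\cup J$.
Its restriction to $E=\colim_{J\neq\emptyset}F(\emptyset,J)$ is the identity.
This is the required retraction.
\end{proof}

\subsection{Joins of maps of order one}

\begin{theorem}\label{thm:join}
If $z_1,\dots,z_n$ have order one, then so does $z_1\star\dots\star z_n$.
In particular, if $\V$ is confined, then this join is tidy as soon as its domain is compact.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:join} with $B=\one$ and $f_i=z_i$, and then Theorem~\ref{thm:criterion}.
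\end{proof}

\section{Completion towers}

In this section the underlying category of $\V$ is a topos.
The tensor product need not be cartesian, and $\pp$ denotes the pushout product for the cartesian product.

\subsection{Products of congruences}

We use the following material from \cite{ABFJ:product}.
A \emph{congruence} is a strongly saturated class closed under base change.
An \emph{acyclic class} is a saturated class closed under base change, and $S\ac$ is the acyclic class generated by $S$.
The product $\mathcal A\mathcal B=(\mathcal A\pp\mathcal B)\ac$ of two congruences is a congruence \cite[Theorem~3.3.3]{ABFJ:product}.
If $\mathcal A=S\ac$ and $\mathcal B=S'{}\ac$, then $\mathcal A\mathcal B=(S\pp S')\ac$ \cite[Corollary~3.3.8]{ABFJ:product}.
We call a congruence \emph{monoidal} if it is closed under tensoring with objects.

We also need two relations between joins and pushout products.
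For maps $f_i:A_i\to B_i$, the map $f_1\pp\cdots\pp f_n$ is the fiberwise join over $\prod B_i$ of the base changes of the $f_i$ along the projections, since the two defining cubes coincide.
If all $B_i$ equal $B$, universality of colimits shows that $f_1\star\dots\star f_n$ is the base change of $f_1\pp\cdots\pp f_n$ along the diagonal $B\to B^n$.

\begin{theorem}\label{thm:product}
Let $z_1,\dots,z_n$ have order one.
Put $u=z_1\star\dots\star z_n$ and $\mathcal A=W(z_1)\cdots W(z_n)$.
\begin{enumerate}
\item $W(u)$ is the smallest monoidal congruence containing $\mathcal A$. Thus $W(u)=\mathcal A$ if and only if $\mathcal A$ is monoidal.
\item If the functor $D\otimes-:\V/\one\to\V/D$ preserves the products $Z_I$ for every $D\in\D$, then $W(u)=\mathcal A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Filtered colimits are left exact in a topos.
By Theorems~\ref{thm:join} and~\ref{thm:loc}, the classes $W(z_i)$ and $W(u)$ are monoidal congruences, and $W(z_i)=\{z_i\otimes D\mid D\in\D\}\ac$.
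So $\mathcal A$ is generated as an acyclic class by the maps
\[
g=(z_1\otimes D_1)\pp\cdots\pp(z_n\otimes D_n),\qquad D_i\in\D.
\]
Such a map is a fiberwise join $f_1\star\dots\star f_n$, where $f_i$ is a base change of $z_i\otimes D_i$.
Since $z_i$ kills itself, it kills $f_i$ by Lemma~\ref{lem:kill}(iii).
By Lemma~\ref{lem:join}, $u$ kills $g$, and so $g\in W(u)$.
Therefore $\mathcal A\subset W(u)$.

On the other hand, $u$ is a base change of $z_1\pp\cdots\pp z_n$, so $u\in\mathcal A$.
A monoidal congruence containing $\mathcal A$ thus contains all the maps $u\otimes D$, and these generate $W(u)$ as a strongly saturated class.

(ii) The hypothesis identifies $u\otimes D$ with the join of the maps $z_i\otimes D$ over $D$.
This is a base change of their pushout product, so it lies in $\mathcal A$.
Hence $W(u)\subset\mathcal A$.
\end{proof}

\subsection{The tower of a map of finite order}

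Let $z$ have finite order.
By Lemma~\ref{lem:power}, we can choose $m\geq1$ such that $z^{\otimes m}$ has order one and $W(z^{\otimes m})=W(z)$.
Put
\[
u_n=(z^{\otimes m})^{\star n+1},\qquad W_n=W(u_n)\qquad(n\geq0).
\]

\begin{corollary}\label{cor:tower}
The classes $W_0\supset W_1\supset\cdots$ define a tower of left exact monoidal localizations, with the following properties.
\begin{enumerate}
\item $W_n$ is the smallest monoidal congruence containing $W(z)^{n+1}$. In particular, the tower depends only on the localization generated by $z$.
\item $W_pW_q\subset W_{p+q+1}$.
\item If $f:A\to B$ is in $W_p$ and $g:A\to C$ is in $W_q$, and if $E=B\sqcup_AC$, then the gap map $A\to B\times_EC$ is in $W_{p+q+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:product}, and it implies that the sequence decreases.
For (ii), apply the same theorem to the two maps $u_p$ and $u_q$, which have order one and whose join is $u_{p+q+1}$.
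For (iii), the diagonals satisfy $\Delta f\in W_p$ and $\Delta g\in W_q$, so $\Delta f\pp\Delta g\in W_{p+q+1}$.
By the Blakers--Massey theorem of \cite[Theorem~4.1.1]{ABFJ:gbm}, the gap map belongs to the left class of every modality that contains $\Delta f\pp\Delta g$.
The congruence $W_{p+q+1}$ is such a class.
\end{proof}

The completion tower of a tidy map need not be monoidal, as the next example shows.

\begin{example}\label{ex:nonmonoidal}
Give $\Fin$ the join product, and regard $\mathbb N$ as a discrete category under addition.
Let $\C\subset\Fin\times\mathbb N$ be the full subcategory on $(\emptyset,0)$, $(1,0)$ and all $(K,j)$ with $j\geq1$.
It is closed under the monoidal product, so
\[
\V=\Fun(\C,\Sp)=\Fun([1],\Sp)\times\prod_{j\geq1}\Fun(\Fin,\Sp)
\]
is a confined topos under Day convolution.
Let $z$ be the map of representable functors induced by $(\emptyset,0)\to(1,0)$.
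It is a monomorphism, so it has order one by Lemma~\ref{lem:power}(i), and $z^{\star n}=z$ for all $n\geq1$.

The reflector is $PF(K,j)=F(1,j)$, which is Goodwillie's $P_0$ on the factor $j=1$.
The Goodwillie tower is a completion tower \cite[\S4.3]{ABFJ:product}, so every map in $W(z)^2$ is a $P_1$-equivalence on that factor.
Not every $P_0$-equivalence is a $P_1$-equivalence.
Hence $W(z)^n\neq W(z)=W(z^{\star n})$ for all $n\geq2$.
\end{example}

\section{Goodwillie and Weiss calculi revisited}

\subsection{Towers in functor categories}

Let $(\C,\oplus,e)$ be a small symmetric monoidal category, and give $\V=\Fun(\C,\Sp)$ the Day convolution product.
The functors $R^c=\map(c,-)$ generate $\V$, and $R^c\otimes R^d=R^{c\oplus d}$.

\begin{proposition}\label{prop:day}
Let $e\to x$ be a map of $\C$ such that the two induced maps $x\to x\oplus x$ are homotopic under $e$.
Let $z:R^x\to R^e$ be the corresponding map of $\V$.
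Then all join powers of $z$ have order one.
Moreover, $W(z^{\star n+1})=W(z)^{n+1}$ for all $n\geq0$ in each of the following cases:
\begin{enumerate}
\item $\C$ has pushouts, and each functor $c\oplus-$ preserves them;
\item $e$ is initial, and each functor $c\oplus-:\C\to c/\C$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:power}(i) and Theorem~\ref{thm:join}.
For the second we check the hypothesis of Theorem~\ref{thm:product}(ii) with $D=R^c$.
In case (i), $Z_I$ is represented by the pushout under $e$ of $|I|$ copies of $x$, and $c\oplus-$ preserves this pushout.
In case (ii), the unit of $\V$ is terminal and $\V/R^c=\Fun(c/\C,\Sp)$.
The functor $R^c\otimes-:\V\to\V/R^c$ is left Kan extension along $c\oplus-:\C\to c/\C$, so it is an equivalence.
\end{proof}

\subsection{The classical towers}

For Goodwillie calculus, take $\C=(\Fin,\star)$ or $(\Fin_*,\wedge)$, and let $x$ be the terminal object.
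Then $x\oplus x$ is terminal too, and we are in case (i).

For orthogonal calculus, take $\C=(\mathcal J,\oplus)$ and $x=\mathbb R$, so that $R^x=\Sph$ is the unit sphere functor.
The two inclusions $\mathbb R\to\mathbb R^2$ are homotopic through a rotation.
The functor $c\oplus-:\mathcal J\to c/\mathcal J$ is essentially surjective because subspaces have orthogonal complements.
It is fully faithful because of the fibrations of Stiefel manifolds
\[
\mathcal J(U,V)\to\mathcal J(c\oplus U,c\oplus V)\to\mathcal J(c,c\oplus V).
\]
So we are in case (ii).

In these examples the domains of the join powers are compact, and the associated functors $T$ are those of Goodwillie and Weiss \cite[\S6.1, \S6.3, \S7.1]{ABFJ:tidy}.
Neither of these facts uses connectivity.
Proposition~\ref{prop:day} thus shows, with no connectivity estimate, that the join powers are tidy and that they generate the completion towers.

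The argument for $\mathcal J$ applies unchanged to complex or quaternionic inner product spaces.
It also applies to finite-dimensional orthogonal representations of a compact Lie group and equivariant isometric embeddings, with $x$ any representation.

\section{A tidy map whose join powers are not tidy}\label{sec:counter}

The example comes from a cofiber sequence $Z\to\one\to C$ in which both maps have tensor square zero.
The vanishing of the first square makes the map tidy.
The vanishing of the second obstructs tidiness of its join powers.

\subsection{The map}

Let $\mathbb F=\mathbb F_3$, and let $g$ generate the cyclic group $C_3$.
Let $\K$ be the stable module category of finite-dimensional $\mathbb FC_3$-modules.
It is a small stable symmetric monoidal category, with unit $\one=\mathbb F$ and with tensor product exact in each variable; see \cite[\S2]{Mat16}.

Let $C$ be the module with basis $a,b$ such that $ga=a$ and $gb=a+b$.
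The exact sequence $0\to\mathbb F\to C\to\mathbb F\to0$ gives a cofiber sequence
\[
Z\xrightarrow{\ \zeta\ }\one\xrightarrow{\ \eta\ }C,\qquad Z=\Sigma^{-1}\one,\quad\eta(1)=a.
\]

\begin{lemma}\label{lem:C3}
In $\K$ we have $\zeta^{\otimes2}=0$ and $\eta^{\otimes2}=0$, and $C^{\otimes n}\neq0$ for all $n$.
\end{lemma}

\begin{proof}
The class $\zeta$ has degree one in the graded commutative ring $\hat H^*(C_3;\mathbb F)$, and $2$ is invertible. So its square is zero.
Next, $1+g+g^2=(g-1)^2$ in $\mathbb FC_3$, and
\[
(g-1)^2(b\otimes b)=(g-1)(a\otimes a+a\otimes b+b\otimes a)=2\,a\otimes a.
\]
So $a\otimes a$ is a norm, which means that $\eta^{\otimes2}$ factors through a free module.
Finally, the dimension $2^n$ of $C^{\otimes n}$ is prime to $3$, so this module is not projective.
\end{proof}

Give $\V=\Fun(\K^{\op},\Sp)$ the Day convolution product.
This is a confined topos \cite[\S3.2]{ABFJ:tidy}.
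The Yoneda embedding $y:\K\to\V$ is symmetric monoidal and preserves finite limits.
We put $z=y(\zeta)$.

\subsection{Its join powers}

Fix $n\geq2$.
For $I\subset\ul n$, let $Z_I$ be the product of $|I|$ copies of $Z$ in $\K/\one$.
It is the fiber of the map $\one\to C^I$ with components $\eta$.

\begin{lemma}\label{lem:section}
The map $w:\colim_{\emptyset\neq I\subset\ul n}(Z_I)^{\otimes n}\to\one$ of $\K$ has a section and is not invertible.
\end{lemma}

\begin{proof}
For a cube $Y=(Y_I)_{I\subset\ul n}$, let $\tcof Y$ be the cofiber of $\colim_{I\neq\emptyset}Y_I\to Y_\emptyset$.
The functor $\tcof$ is exact, and it vanishes on cubes that are constant in some direction.
Consider the cubes
\[
X_I=Z_I,\qquad X^i_I=Z_{I\cap\{i\}},\qquad F_I=\Sigma^{-1}C^I,\qquad F^i_I=\Sigma^{-1}C^{I\cap\{i\}}.
\]
We have $F=\bigoplus_iF^i$.
There are fiber sequences of cubes $F\to X\to\one$ and $F^i\to X^i\to\one$, where $\one$ is constant, and they are compatible with the projections $F\to F^i$ and $X\to X^i$.
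Taking tensor products of cubes objectwise, we get a commutative square
\[
\begin{tikzcd}
\tcof(F^{\otimes n})\ar[r]\ar[d]&\prod_\sigma\tcof\bigl(F^{\sigma(1)}\otimes\dots\otimes F^{\sigma(n)}\bigr)\ar[d]\\
\tcof(X^{\otimes n})\ar[r]&\prod_\sigma\tcof\bigl(X^{\sigma(1)}\otimes\dots\otimes X^{\sigma(n)}\bigr),
\end{tikzcd}
\]
where $\sigma$ runs over the permutations of $\ul n$.

A cube $F^{i_1}\otimes\dots\otimes F^{i_r}$ is constant in every direction outside $\{i_1,\dots,i_r\}$.
So its total cofiber is zero unless these indices exhaust $\ul n$.
Expanding $F^{\otimes n}$ as a direct sum now shows that the top map is invertible.
The cofibers of $F^{\otimes n}\to X^{\otimes n}$ and of $\bigotimes_jF^{\sigma(j)}\to\bigotimes_jX^{\sigma(j)}$ are finite extensions of cubes $F^{i_1}\otimes\dots\otimes F^{i_r}$ with $0\leq r<n$.
So the vertical maps are invertible, and hence so is the bottom map.

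The cube $\bigotimes_jX^{\sigma(j)}$ is the external tensor product of $n$ copies of the arrow $\zeta$.
Its total cofiber is $C^{\otimes n}$, and the map to it from the final vertex $\one$ is $\eta^{\otimes n}$.
We conclude that the cofiber of $w$ is $\prod_\sigma C^{\otimes n}$, and that the map from $\one$ to this cofiber has all components equal to $\eta^{\otimes n}$.
By Lemma~\ref{lem:C3}, this map is zero and its target is not.
\end{proof}

\begin{theorem}\label{thm:counter}
The map $z$ is tidy and has order two.
For every $n\geq2$, the map $z^{\star n}$ has compact domain and is not tidy.
\end{theorem}

\begin{proof}
The map $0\to\one$ kills every map of $\K$, and $\zeta^{\otimes2}$ factors through it.
So $\zeta$ and $z$ have order at most two, by Lemma~\ref{lem:kill}(i) and~(ii).
The domain of $z$ is representable, so $z$ is tidy by Theorem~\ref{thm:criterion}.

The domain of $z^{\star n}$ is $\colim_{I\neq\emptyset}y(Z_I)$, a finite colimit of representables, so it is compact.
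The functor $X\mapsto X^{\otimes n}$ on $\K$ is symmetric monoidal.
By the universal property of Day convolution \cite[\S4.8.1]{HA}, it extends to a cocontinuous symmetric monoidal functor
\[
\Phi:\V\to\mathrm{Ind}(\K),\qquad\Phi(yX)=X^{\otimes n}.
\]
This functor sends $z^{\star n}$ to the map $w$ of Lemma~\ref{lem:section}.

Suppose that $z^{\star n}$ is tidy.
Then it has finite order by Theorem~\ref{thm:criterion}, so $w^{\otimes k}$ kills $w$ for some $k$ by Lemma~\ref{lem:kill}(ii).
Since $w$ has a section, $\id_\one$ factors through $w^{\otimes k}$.
So $\id_\one$ kills $w$, that is, the identity square of $w$ is null.
By Lemma~\ref{lem:null}(ii), $w$ is invertible, contradicting Lemma~\ref{lem:section}.

Finally, $z$ cannot have order one, by Theorem~\ref{thm:join}.
\end{proof}

\begin{remark}
For $X$ in $\K$, the functor $X\otimes-$ preserves pullbacks.
So the hypothesis of Theorem~\ref{thm:product}(ii) holds for every tensor power of $z$, and the tidy maps $(z^{\otimes3})^{\star n+1}$ generate the completion tower of $W(z)$.
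Thus the passage to a tensor power in Corollary~\ref{cor:tower} is needed to obtain tidy generators, even when the completion tower is monoidal.
\end{remark}

\end{document}
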